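\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\gamma}
\newcommand{\E}{{\mathscr E}}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs for almost Engel groups]{Short proofs for almost Engel\\ finite and profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an element $g$ of a group $G$, write $E_n(g)$ for the subgroup generated by the commutators $[x,g,\dots ,g]$, $x\in G$, with $n$ entries $g$. Khukhro and Shumyatsky proved that a profinite group is finite-by-(locally nilpotent) if for each $g$ some $E_n(g)$ is finite. We give a short proof, assuming only that all Engel sinks are finite. The finite normal subgroup is obtained from the classical theorems of Baire, Baer and Schur, and the Wilson--Zelmanov theorem is then applied to the Engel quotient. We also prove the quantitative version for finite groups, with a counting argument in place of the classification of finite simple groups.
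\end{abstract}
\maketitle

\section{Introduction}

Let $[x,{}_0g]=x$ and $[x,{}_{n+1}g]=[[x,{}_ng],g]$. An element $g$ of a group $G$ is an \emph{Engel element} if for each $x\in G$ the sequence $[x,{}_ng]$ reaches $1$, and $G$ is an \emph{Engel group} if it consists of such elements. By a theorem of Wilson and Zelmanov \cite[Theorem~5]{wi-ze}, Engel profinite groups are locally nilpotent. Khukhro and Shumyatsky \cite{ks16} extended this theorem to profinite groups in which, for each $g$, one of the subgroups
$$
E_n(g)=\langle [x,{}_ng]\mid x\in G\rangle
$$
is finite. The purpose of this paper is to give a short proof of their result.

It costs nothing to use the weaker hypothesis of their later paper \cite{ks18}. A group $G$ is \emph{almost Engel} if for each $g\in G$ there is a finite set in which every sequence $[x,{}_ng]$, $x\in G$, eventually stays. A finite subgroup $E_n(g)$ is such a set, since it contains $[x,{}_kg]$ for all $k\geq n$.

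\begin{theorem}[\cite{ks16,ks18}]\label{t-prof}
Let $G$ be an almost Engel profinite group; for example, a profinite group in which for each $g$ some $E_n(g)$ is finite. Then $G/N$ is locally nilpotent for some finite normal subgroup $N$.
\end{theorem}

The subgroup $N$ will be generated by the \emph{Engel sinks}
$$
\E(g)=\{z\in G\mid z=[z,{}_ng]\text{ for some }n\geq 1\},\qquad g\in G.
$$
Thus $\E(g)$ is the set of periodic points of the map $x\mapsto [x,g]$, and it lies in every $E_n(g)$. The counterpart of Theorem~\ref{t-prof} for finite groups concerns the nilpotent residual $\g_\infty(G)$, the last term of the lower central series.

\begin{theorem}[\cite{ks16,ks18}]\label{t-fin}
Let $G$ be a finite group with $|\E(g)|\leq m$ for all $g\in G$; for example, one with $|\bigcap_nE_n(g)|\leq m$ for all $g\in G$. Then $|\g_\infty(G)|$ is bounded by a function of $m$.
\end{theorem}

The two theorems combine as follows.

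\begin{corollary}[\cite{ks16,ks18}]\label{c-unif}
If in Theorem~\ref{t-prof} we have $|\E(g)|\leq m$ for all $g\in G$, then $N$ can be chosen with $|N|$ bounded by a function of $m$.
\end{corollary}

The proof of Theorem~\ref{t-prof} in \cite{ks16}, which is retained in \cite{ks18}, has two halves. The first produces an open pronilpotent subgroup from the structure of profinite $FC$-groups, Theorem~\ref{t-fin} for a metabelian section, and an extension of P.~Hall's nilpotency criterion. We replace all of this by one observation: if $|\E(g)|$ has a local maximum at $a$, then a whole open coset $aU$ consists of Engel elements of $U\langle a\rangle$. The second half is an induction on the index of the pronilpotent radical, involving coprime action and Schur multipliers. Instead we show directly that an open subgroup centralizes all the sinks. Theorem~\ref{t-fin} is not needed for this. As in \cite{ks16}, the Wilson--Zelmanov theorem serves only to pass from the Engel condition to local nilpotency.

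The proofs of Theorem~\ref{t-fin} in \cite{ks16,ks18} use the Hall--Higman theorems and the classification of finite simple groups. Here both are replaced by a double count over an abelian subgroup (Lemma~\ref{l-count}).

Several ingredients are borrowed. Sinks, their elementary properties, and the semicontinuity of $|\E(g)|$ come from \cite{ks18}. Baire's theorem, and Baer's theorem for subgroups $U\langle g\rangle$, are already used in \cite{ks16}, as are a transversal and a hypercentral subgroup in the case where the quotient by the Fitting subgroup is simple. The choice of an extremal element recalls B.~H.~Neumann's argument for groups with bounded conjugacy classes \cite{neu}. Lemma~\ref{l-schur} is close to the results of \cite{fgms,kos} on groups whose hypercentre has finite index. Lemma~\ref{l-cop} is known from \cite[Lemma~2.4]{ro-sh} and \cite[\S\,4]{ks21}. All these ingredients, apart from the classical theorems, are proved below.

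Among later developments, Theorem~\ref{t-prof} was extended to compact groups \cite{ks18} and to countable sinks \cite{ks21}, and the sink of a single element of a finite group was studied in \cite{gu-tr,ks26}. The papers \cite{ks21} and \cite{ks26} use Theorems~\ref{t-prof} and~\ref{t-fin}, respectively, in their proofs.
\medskip

Finite groups are treated in \S\,\ref{s-f} and profinite groups in \S\,\ref{s-pf}. For Theorem~\ref{t-prof}, the reader can go to \S\,\ref{s-pf} immediately after Lemma~\ref{l-schur}.

We write $[x,g]=x^{-1}x^g$. The Fitting subgroup is $F(G)$, and $\g_i(G)$ and $Z_i(G)$ are the terms of the lower and upper central series. An element $g$ is \emph{Engel on} a subgroup $V$ if for each $v\in V$ the sequence $[v,{}_ng]$ reaches $1$; this property passes to homomorphic images. A quantity is \emph{$(k,m)$-bounded} if it has an upper bound depending on $k$ and $m$ alone, and similarly for one parameter.

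\section{Finite almost Engel groups}\label{s-f}

We begin with some remarks valid in any almost Engel group $G$. The finite set in the definition contains all periodic points of $x\mapsto[x,g]$, so $\E(g)$ is finite. Each sequence $[x,{}_ng]$ repeats a value, and hence eventually stays in $\E(g)$. We record three properties.
\begin{itemize}
\item[(S1)] We have $1\in\E(g)\subseteq\g_i(G)$ for all $i$, and $\E(g)^x=\E(g^x)$ for all $x\in G$.
\item[(S2)] If $K$ is a normal subgroup, then the image of $\E(g)$ in $G/K$ is $\E(gK)$.
\item[(S3)] If $K$ is a normal subgroup and $\E(g)\cap K=\{1\}$, then $g$ is Engel on $K$.
\end{itemize}
Only the surjectivity in (S2) needs comment: if $zK$ has period $n$, then $[z,{}_{jn}g]\in\E(g)\cap zK$ for large $j$. Note also that the subgroup generated by all the sinks is normal, and the quotient by it is an Engel group.

We use two classical results. \emph{Baer's theorem} \cite[Satz~III.6.15]{hup} states that the Engel elements of a finite group lie in its Fitting subgroup. \emph{Schur's theorem} states that if the centre of a group has finite index $k$, then the derived subgroup has finite $k$-bounded order (see \cite[10.1.4]{rob} and, for the bound, \cite{wie}).

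\begin{lemma}\label{l-cent}
Let $V\leq U$ be nilpotent normal subgroups of a finite group $G$. If every coset of $U$ contains an element that is Engel on $V$, then $V$ centralizes $\E(g)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $W$ be a chief factor of $G$ inside $V$. It is an elementary abelian $p$-group for some prime $p$, and it is centralized by $U$, since $F(G)$ centralizes all chief factors \cite[5.2.9]{rob}. Hence, by hypothesis, every element of $G$ acts on $W$ as a unipotent linear transformation. Thus $G/C_G(W)$ is a $p$-group. It therefore fixes a nontrivial element of $W$, and so $W$ is central. It follows that $V\leq Z_c(G)$ for some $c\geq 1$. Now use (S1) and the relation $[Z_c(G),\g_c(G)]=1$ \cite[5.1.11]{rob}.
\end{proof}

In the next lemma $G$ may be infinite, and no topology is involved.

\begin{lemma}\label{l-schur}
Let $G$ be an almost Engel group and $N=\langle\E(g)\mid g\in G\rangle$. If a normal subgroup $V$ of finite index $k$ centralizes $N$, then $N$ is finite. If moreover $|\E(g)|\leq m$ for all $g$, then $|N|$ is $(k,m)$-bounded.
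\end{lemma}

\begin{proof}
Since $N\cap V\leq Z(N)$, the derived subgroup $N'$ has finite $k$-bounded order by Schur's theorem. The restriction of the map $x\mapsto[x,g]$ to $N$ depends only on the coset $gV$, and its set of periodic points is $\E(g)$. Hence there are at most $k$ distinct sinks. On the abelian group $N/N'$ this map induces an endomorphism. The periodic points of an endomorphism form a subgroup, which in this case is the image of $\E(g)$ by (S2). Thus $N/N'$ is a product of at most $k$ finite subgroups, each of them the image of a sink. Both assertions follow.
\end{proof}

The rest of this section is not used in the proof of Theorem~\ref{t-prof}.

\begin{lemma}\label{l-count}
Let $G$ be a finite group with $|\E(g)|\leq m$ for all $g\in G$. Then $|G:F(G)|$ is $m$-bounded.
\end{lemma}

\begin{proof}
Let $A$ be an abelian subgroup of $G$, and put $X=\bigcup_{a\in A}\E(a)$. Take $z\in X$, say $z\in\E(a)$. The set $\E(a)$ is $A$-invariant by (S1), so $|C_A(z)|\geq|A|/m$. Each $c\in C_A(z)$ commutes with all the elements $[z,{}_na]$. Hence $[z,{}_n\,ca]=[z,{}_na]$ for all $n$, and $z\in\E(ca)$. Counting the pairs $(z,b)$ with $b\in A$ and $z\in\E(b)$, we obtain
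$$
|X|\cdot\frac{|A|}{m}\leq\sum_{b\in A}|\E(b)|\leq m|A|,
$$
so that $|X|\leq m^2$. As $A$ permutes $X$, the index of $C_A(X)$ in $A$ is at most $r=(m^2)!$. An element of $C_A(X)$ centralizes its own sink, which must therefore be $\{1\}$. So $C_A(X)\leq F(G)$ by Baer's theorem, and
\begin{equation}\label{e-ab}
|A:A\cap F(G)|\leq r.
\end{equation}

We now apply Gasch\"utz's theorems on the Frattini subgroup \cite[Kap.~III, \S\,4]{hup}: we have $F(G/\Phi(G))=F(G)/\Phi(G)$, and if $\Phi(G)=1$, then $F(G)$ is abelian and has a complement in $G$. Passing to $G/\Phi(G)$ by (S2), we may thus assume that $F(G)$ has a complement $H$. By \eqref{e-ab}, the abelian subgroups of $H$ have order at most $r$. In particular, no prime divisor of $|H|$ exceeds $r$. A maximal abelian normal subgroup $B$ of a Sylow subgroup $P$ of $H$ is its own centralizer in $P$, so $|P|\leq|B|\cdot|\operatorname{Aut}B|\leq r!$. Therefore $|G:F(G)|=|H|\leq(r!)^r$.
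\end{proof}

\begin{lemma}\label{l-cop}
Let $P$ be a normal $p$-subgroup and $h$ a $p'$-element of a finite group. Then $|P:C_P(h)|\leq|\E(h)|$.
\end{lemma}

\begin{proof}
The set $I=\{[x,h]\mid x\in P\}$ has $|P:C_P(h)|$ elements and is mapped into itself by $x\mapsto[x,h]$. It suffices to show that this map is injective on $I$, for then $I\subseteq\E(h)$.

Let $u,v\in I$ and $[u,h]=[v,h]$, so that $u=cv$ with $c\in C_P(h)$. Since $[x,h]h^{-1}=(h^{-1})^x$, both $uh^{-1}$ and $vh^{-1}$ are $p'$-elements. Suppose that $c\ne1$, say $c\in\g_i(P)\setminus\g_{i+1}(P)$. In $P\langle h\rangle/\g_{i+1}(P)$ the image of $c$ is a nontrivial central $p$-element. Hence the image of $uh^{-1}=c\cdot vh^{-1}$ has order divisible by $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fin}]
Let $T$ be a transversal of $F=F(G)$ in $G$; its size is $m$-bounded by Lemma~\ref{l-count}. For $t\in T$ put
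$$
C_t=\prod_pC_{F_p}(t_{p'}),
$$
where $F_p$ is the Sylow $p$-subgroup of $F$ and $t_{p'}$ is the $p'$-part of $t$. On the $p$-group $C_{F_p}(t_{p'})$ the element $t$ induces an automorphism of $p$-power order, so $t$ is Engel on $C_t$. By Lemma~\ref{l-cop} the index $|F_p:C_{F_p}(t_{p'})|$ is at most $m$, and hence equals $1$ for $p>m$. Thus $|F:C_t|\leq m^m$.

The normal core $V$ of $\bigcap_{t\in T}C_t$ in $G$ therefore has $m$-bounded index. It centralizes all the sinks, by Lemma~\ref{l-cent} with $U=F$. By Lemma~\ref{l-schur} the sinks generate a normal subgroup $N$ of $m$-bounded order. The Engel group $G/N$ is nilpotent by Baer's theorem, so $\g_\infty(G)\leq N$.
\end{proof}

\section{Profinite almost Engel groups}\label{s-pf}

By a finite quotient of a profinite group we mean a quotient by an open normal subgroup. A profinite group is \emph{pronilpotent} if all its finite quotients are nilpotent. We use \emph{Baire's theorem} in the following form: if a profinite group is a countable union of closed sets, then one of them has nonempty interior.

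\begin{proposition}\label{p-open}
Every almost Engel profinite group $G$ has a pronilpotent open normal subgroup.
\end{proposition}

\begin{proof}
Let $a\in G$. For every sufficiently small open normal subgroup $U$, the finite set $\E(a)$ maps injectively to $G/U$. Then (S2) gives
\begin{equation}\label{e-semi}
|\E(b)|\geq|\E(bU)|=|\E(aU)|=|\E(a)|\qquad\text{for all }b\in aU,
\end{equation}
where the two middle sinks are taken in $G/U$. Hence the sets $\{g\in G\mid|\E(g)|\leq m\}$, $m=1,2,\dots$, have open complements. They cover $G$, so by Baire's theorem $|\E(g)|$ is bounded on some nonempty open set $O$.

Choose $a\in O$ with $|\E(a)|$ as large as possible, and choose $U$ as above with $aU\subseteq O$. For every $b\in aU$ equality must hold in \eqref{e-semi}, which means that $\E(b)$ also maps injectively to $G/U$. Since $1\in\E(b)$, we get $\E(b)\cap U=\{1\}$. By (S3), $b$ is Engel on $U$. It is then an Engel element of the open subgroup $H=U\langle a\rangle$, because $[H,H]\leq U$.

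The coset $aU$ generates $H$. Thus every finite quotient of $H$ is generated by Engel elements, and is nilpotent by Baer's theorem. Hence $H$ is pronilpotent, and so is $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-prof}]
Let $U$ be the subgroup given by Proposition~\ref{p-open}, and let $T$ be a transversal of $U$ in $G$. The set $\bigcup_{t\in T}\E(t)$ is finite, so some open normal subgroup $V\leq U$ of $G$ meets it only in $1$. By (S3), each $t\in T$ is Engel on $V$.

Lemma~\ref{l-cent} now applies to the images of $V$ and $U$ in any finite quotient of $G$. Hence, for $v\in V$, $g\in G$ and $z\in\E(g)$, the commutator $[v,z]$ is trivial in every finite quotient, and so $[v,z]=1$. By Lemma~\ref{l-schur} the normal subgroup $N$ abstractly generated by all the sinks is finite, and in particular closed. The quotient $G/N$ is an Engel profinite group, so it is locally nilpotent by the Wilson--Zelmanov theorem.
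\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-unif}]
The finite subgroup $N$ just constructed maps injectively to some finite quotient $\bar G$ of $G$. By (S1) its image lies in $\g_\infty(\bar G)$, which has $m$-bounded order by (S2) and Theorem~\ref{t-fin}.
\end{proof}

\end{document}
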